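\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\osc}{osc}
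\DeclareMathOperator{\tr}{tr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Interpolation with an arbitrary Dirichlet part]{Interpolation of Sobolev spaces with a Dirichlet condition on an arbitrary closed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real and complex interpolation spaces between a Lebesgue space and a Sobolev space of functions vanishing on a closed set $D$ are determined without any assumption on $D$. They are the usual spaces of fractional smoothness, intersected with a Lebesgue space whose weight records the capacity of $D$ at all scales. For pure Dirichlet conditions this covers every open set. For Ahlfors regular $D$ we characterize the open sets on which the interpolation formulae of Bechtel and Egert hold, and we include the critical smoothness.
\end{abstract}
\maketitle

\section{Introduction and main results}

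Interpolation spaces of Sobolev spaces with boundary conditions arise as domains of fractional powers of elliptic operators and as spaces of initial data for parabolic equations. Let $O\subseteq\R^d$ be open and let $\W^{1,p}_D(O)$ be the Sobolev space with a Dirichlet condition on a set $D\subseteq\cl O$. Bechtel and Egert~\cite{BE} asked for which geometries one can compute
\[
[\L^p(O),\W^{1,p}_D(O)]_s\qquad\text{and}\qquad(\L^p(O),\W^{1,p}_D(O))_{s,p}.
\]

Their main theorem gives the answer for $s\neq1/p$ under four hypotheses: $D$ is $(d-1)$-regular, $O$ and its complement are thick, there are Lipschitz charts around the rest of the boundary, and the interface between the two boundary parts is porous. The conditions on $O$ have since been relaxed for $p=2$ in \cite{BEH}, and for the real method by Bechtel and by Cao, Yang and Zhang, who also reach $s=1/p$; see \cite[Sec.~1.2]{CYZ} for an account of both. All these results keep the regularity of $D$. Triebel's refined localization spaces~\cite{T08} allow rougher boundaries, but a Hardy term is part of their definition. On general open sets the classical formulae fail even for pure Dirichlet conditions~\cite{CHM,BS}, and we know of no substitute in the literature.

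Here we answer the question for every closed set $D$. The one remaining geometric hypothesis holds whenever $O$ is $d$-regular, and it cannot be weakened in general.

\subsection{Geometric setting}\label{sec:setting}

Let $d\ge2$, let $O\subseteq\R^d$ be open and let $D\subseteq\cl O$ be closed. The space carrying the Dirichlet condition will have smoothness $s_1>0$ and integrability $p_1\in(1,\infty)$. The \emph{capacity density} $\capa(x,t)$ is the infimum of $t^{-d}\|h\|_{p_1}^{p_1}$ over all $h\ge0$ such that
\[
\sum_{n\ge0}2^{-ns_1}\fint_{\B(y,2^{-n}t)}h\ \ge1\qquad\text{for all }y\in D\cap\B(x,t).
\]
Up to constants this is the Bessel capacity of $t^{-1}(D\cap\B(x,t))$. It is bounded, and it is lower semicontinuous in $x$ because capacities are continuous along increasing unions \cite[Sec.~2.3]{AH}. We assume that for some $\kappa>0$,
\begin{equation}\label{eq:T}
t^{-d}|O\cap\B(x,t)|+\capa(x,t)\ge\kappa\qquad(x\in O,\ 0<t\le1).
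\end{equation}
If the first summand alone is bounded below, $O$ is called \emph{$d$-regular}, and then every $D$ is allowed.

For $\alpha,\gamma>0$ we define a weight and a version of Maz'ya's capacitary distance~\cite{Maz} by
\[
V_\alpha(x)\coloneqq1+\sum_{k\ge0}2^{k\alpha}\capa(x,2^{-k}),\qquad
\rho_\gamma(x)\coloneqq\inf\big(\{1\}\cup\{2^{-k}:k\ge0,\ \capa(x,2^{-k})\ge\gamma\}\big).
\]
With $\delta_D\coloneqq\min\{1,\dist(\cdot,D)\}$ we have $\rho_\gamma\ge\delta_D$ and $\rho_\gamma^{-\alpha}\lesssim V_\alpha$. Weights may be infinite, and $0\cdot\infty=0$. Finally, $\codim D$ is the supremum of all $\alpha$ for which there is $C$ such that, for each dyadic cube of side length at most $1$ and each $n$, at most $C2^{n(d-\alpha)}$ of its $n$-th generation descendants meet $D$. A $(d-1)$-regular set has codimension $1$ \cite[Lem.~A.5]{BE}.

\subsection{Main results}

We write $\F^{s,p,q}$ for the Triebel--Lizorkin space $F^s_{p,q}(\R^d)$, always with $p,q\in(1,\infty)$. Thus $\F^{s,p,2}=\H^{s,p}$, which includes $\L^p$ and $\W^{1,p}$, and $\F^{s,p,p}=\W^{s,p}$ for non-integer $s>0$. The closure of $\C_0^\infty(\R^d\setminus D)$ in this space is $\F_D^{s,p,q}$. As in \cite{BE}, spaces on $O$ are defined by restriction and carry the quotient norm.

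Given $s_0\ge0$, $p_0,q_0,q_1\in(1,\infty)$ and $\theta\in(0,1)$, put
\begin{equation}\label{eq:par}
s\coloneqq(1-\theta)s_0+\theta s_1,\qquad\frac1p\coloneqq\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q\coloneqq\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\end{equation}
Two conventions are in force throughout. If $s_0=0$, then $q_0=2$, so that $\F^{s_0,p_0,q_0}=\L^{p_0}$. For the real method we require $s_0\ne s_1$ or $(q_0,q_1)=(p_0,p_1)$; a restriction of this kind is needed already on $\R^d$ with $D=\emptyset$.

\begin{theorem}\label{thm:main}
Let $O$ and $D$ be as in Section~\ref{sec:setting}. Suppose that $s<1+1/p$ and that either $s_0=0$ or $s_0p_0<\min\{s_1p_1,\codim D\}$. If $O$ is not $d$-regular, suppose also that $s_1<1+1/p_1$. Then, with equivalent norms,
\begin{align}
[\F^{s_0,p_0,q_0}(O),\F_D^{s_1,p_1,q_1}(O)]_\theta&=\F^{s,p,q}(O)\cap\L^p(O,V_{sp}\,dx),\tag{a}\label{a}\\
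(\F^{s_0,p_0,q_0}(O),\F_D^{s_1,p_1,q_1}(O))_{\theta,p}&=\F^{s,p,p}(O)\cap\L^p(O,V_{sp}\,dx).\tag{b}\label{b}
\end{align}
For all sufficiently small $\gamma>0$ the weight $V_{sp}$ can be replaced by $\rho_\gamma^{-sp}$.
\end{theorem}

For pure Dirichlet conditions no geometric hypothesis remains.

\begin{corollary}\label{cor:dirichlet}
Let $O\subseteq\R^d$ be any open set, $p\in(1,\infty)$ and $s\in(0,1)$. Define $\rho_\gamma$ using $D=\R^d\setminus O$ and $(s_1,p_1)=(1,p)$, and let $\Ext_0$ be extension by zero. If $\gamma$ is sufficiently small, then
\begin{align*}
[\L^p(O),\W_0^{1,p}(O)]_s&=\{f:\Ext_0f\in\H^{s,p}(\R^d),\ \rho_\gamma^{-s}f\in\L^p(O)\},\\
(\L^p(O),\W_0^{1,p}(O))_{s,p}&=\{f:\Ext_0f\in\W^{s,p}(\R^d),\ \rho_\gamma^{-s}f\in\L^p(O)\}.
\end{align*}
\end{corollary}

For $p=2$ this identifies the domain of $(-\Delta)^{s/2}$ for the Dirichlet Laplacian on an arbitrary open set.

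If $D$ is $(d-1)$-regular and $1/p<s\le1$, then our spaces $\H^{s,p}_D$ and $\W^{s,p}_D$ are those of \cite{BE}, by \cite[Lem.~3.3]{BE}. The next result determines the exact geometric scope of \cite[Thm.~1.1]{BE}.

\begin{theorem}\label{thm:regular}
Let $O\subseteq\R^d$ be open and let $D\subseteq\cl O$ be $(d-1)$-regular. The following are equivalent.
\begin{enumerate}
\item There is $c>0$ such that $|O\cap\B(x,t)|\ge ct^d$ for all $x\in O$ and $0<t\le\delta_D(x)$.
\item For all parameters with $s_0\in[0,1/p_0)$ and $s_1\in(1/p_1,1+1/p_1)$,
\[
[\F^{s_0,p_0,q_0}(O),\F_D^{s_1,p_1,q_1}(O)]_\theta=
\begin{cases}
\F^{s,p,q}_D(O)&\text{if }s>1/p,\\
\F^{s,p,q}(O)\cap\L^p(O,\delta_D^{-1}dx)&\text{if }s=1/p,\\
\F^{s,p,q}(O)&\text{if }s<1/p,
\end{cases}
\]
and the same holds for $(\cdot\,,\cdot)_{\theta,p}$ with $q$ replaced by $p$.
\end{enumerate}
\end{theorem}

A boundary-centered form of (i) was shown in \cite{Bec} to be necessary for a related extension problem.

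\subsection{Sharpness and related work}

Section~\ref{sec:sharp} shows that Theorem~\ref{thm:main} can fail when $s\ge1+1/p$. It also shows, for every closed $D\subseteq\cl O$, that \eqref{eq:T} is necessary for the couple $(\L^p(O),\W^{1,p}_D(O))$ as soon as $\theta p>d$. We do not claim necessity for each individual choice of parameters. For $s_0>0$ we leave open what happens without the bound on $s_0p_0$.

One ingredient is a Hardy inequality for $\rho_\gamma$. Maz'ya's problem on such inequalities was solved by Chen, Xiao, Yang, Yuan and Zhang~\cite{CXYYZ}. With Frank~\cite{CFXYYZ} they covered $\W^{s,p}$ for $s<1+1/p$, using tree capacities and affine approximation. Hara~\cite{Hara} characterized $\W^{1,p}_D$ by a weight similar to $V_p$, with a different power of the capacity. We need a form of the inequality that holds in $\F^{s,p,q}$ and can be interpolated. Its proof in Section~\ref{sec:hardy} uses the same two tools as \cite{CFXYYZ}. The main new argument is the construction in Section~\ref{sec:proof}.

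\section{Notation and background}

We abbreviate $\sigma\coloneqq s_1$, $r\coloneqq p_1$, $X_i\coloneqq\F^{s_i,p_i,q_i}$ and $X_{1,D}\coloneqq\F_D^{s_1,p_1,q_1}$, and fix an integer $N>\max\{s_0,s_1,2\}$. The letter $Y$ denotes either $[X_0,X_{1,D}]_\theta$ or $(X_0,X_{1,D})_{\theta,p}$. In the real case we redefine $q\coloneqq p$. In statements that involve no interpolation, $s,p,q$ are free parameters with $0<s<N$.

\subsection{Cubes}

Let $\Delta_k$ be the set of half-open dyadic cubes of side length $2^{-k}$ and let $\Delta\coloneqq\bigcup_{k\ge0}\Delta_k$. We write $\ell_Q$ for the side length of $Q$, $\widehat Q$ for its parent, and $Q_k(x)$ for the cube in $\Delta_k$ containing $x$. Let $M$ be the uncentered maximal operator over cubes. By duality and the maximal theorem, for $L\ge1$ and $\xi_Q\ge0$,
\begin{equation}\label{eq:dilate}
\Big\|\sum_Q\xi_Q\one_{LQ}\Big\|_p\lesssim\Big\|\sum_Q\xi_Q\one_Q\Big\|_p.
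\end{equation}
We fix smooth partitions of unity $(\phi_Q)_{Q\in\Delta_k}$, obtained by translating and dilating one non-negative function, with $\phi_Q$ compactly supported in $3Q$. We set
\[
|h|_k\coloneqq\sum_{|\alpha|\le N}\frac{2^{-k|\alpha|}}{\alpha!}|\partial^\alpha h|,\qquad\|h\|_{k,E}\coloneqq\sup_E|h|_k.
\]
The expression $|h|_k$ is submultiplicative in $h$ and non-increasing in $k$.

\subsection{Interpolation}

We use four classical facts.
\begin{itemize}
\item[(I1)] Interpolation of $(X_0,X_1)$ by either method gives $\F^{s,p,q}$ \cite[Sec.~2.4]{T78}. In particular $Y\subseteq\F^{s,p,q}$.
\item[(I2)] If $0<w<\infty$, interpolation of the spaces $\L^{p_i}(w^{s_ip_i}dx)$ by either method gives $\L^p(w^{sp}dx)$, with constants independent of $w$ \cite[Sec.~5.5]{BL}.
\item[(I3)] If a finite sum $\sum_nF_n$ satisfies $\sum_n\|2^{n(i-\theta)}F_n\|_{A_i}^{p_i}\le1$ for $i=0,1$, then its norm in $(A_0,A_1)_{\theta,p}$ is bounded by a constant \cite[Sec.~3.12]{BL}.
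\item[(I4)] The space $Y$ is reflexive, since $X_0$ and $X_{1,D}$ are. So if a bounded sequence in $Y$ converges in $\L^p$, its limit lies in $Y$ and obeys the same bound.
\end{itemize}
For a non-negative sequence $a=(a_Q)_{Q\in\Delta}$ let $\|a\|_{s,p,q}\coloneqq\|(\sum_Q(\ell_Q^{-s}a_Q)^q\one_Q)^{1/q}\|_p$. We need an explicit form of the factorization in \cite[Sec.~8]{FJ}.

\begin{lemma}\label{lem:factor}
Let the parameters be related by \eqref{eq:par}, where $q_0=q_1=1$ is allowed. For every $a$ there are integers $n_Q$ such that
\[
\|(2^{n_Q(i-\theta)}a_Q)_Q\|_{s_i,p_i,q_i}^{p_i}\lesssim\|a\|_{s,p,q}^p\qquad(i=0,1).
\]
If $(q_0,q_1)=(p_0,p_1)$, then moreover $2^{n_Q(i-\theta)}\ell_Q^{-s_i}a_Q\approx(\ell_Q^{-s}a_Q)^{p/p_i}$.
\end{lemma}

\begin{proof}
Put $\alpha_Q\coloneqq\ell_Q^{-s}a_Q$ and $\Sigma_Q\coloneqq\sum_{R\supseteq Q}\alpha_R^q$. If $a_Q=0$, let $n_Q=0$. Otherwise let
\[
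a_Q^i\coloneqq\ell_Q^{s_i}\alpha_Q^{q/q_i}\Sigma_Q^{p/(qp_i)-1/q_i}
\]
and choose $2^{n_Q}\approx a^1_Q/a^0_Q$. Since $a_Q=(a_Q^0)^{1-\theta}(a^1_Q)^\theta$, we have $2^{n_Q(i-\theta)}a_Q\approx a_Q^i$. With $e\coloneqq pq_i/(qp_i)$ the claim follows from $\sum_{Q\ni x}\alpha_Q^q\Sigma_Q^{e-1}\le\max\{1,1/e\}(\sum_{Q\ni x}\alpha_Q^q)^e$.
\end{proof}

\subsection{Wavelets and atoms}

Expand $f$ in real, compactly supported Daubechies wavelets of class $\C^N$, normalized in $\L^\infty$. Let $f_Q$ be the sum of the terms attached to $Q\in\Delta$, including the scaling function if $\ell_Q=1$. Let $a_Q$ be the largest modulus of their coefficients. Then
\begin{equation}\label{eq:wavelet}
\|f\|_{\F^{s,p,q}}\approx\|a\|_{s,p,q}
\end{equation}
by \cite[Thm.~1.20]{T08}. For finitely many $z_k\in\C^N_0(\R^d)$ we have
\begin{equation}\label{eq:atoms}
\Big\|\sum_kz_k\Big\|_{\F^{s,p,q}}\lesssim\Big\|\sum_k\sum_{Q\in\Delta_k}2^{ks}\|z_k\|_{k,Q}\one_Q\Big\|_p.
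\end{equation}
This follows from \eqref{eq:dilate} and the atomic decomposition theorem \cite[Sec.~1.1]{T08} applied to the functions $\phi_Qz_k$; no moment conditions are required since $s>0$. Both \eqref{eq:wavelet} and \eqref{eq:atoms} also hold for $\F^{0,p,2}=\L^p$.

Fix $\Lambda\ge\max\{17,5\sqrt d\}$ such that $f_Q$ is always supported in $Q^*\coloneqq\Lambda Q$. Write $P\sim Q$ if $\ell_P=\ell_Q$ and $P^*\cap Q^*\neq\emptyset$. Given $f$ and $s$, put $S_k\coloneqq\sum_{\ell_P\ge2^{-k}}f_P$, $S_{-1}\coloneqq0$ and, for $Q\in\Delta_k$,
\[
m_Q\coloneqq\|S_k\|_{k,Q^*}+\max_{P\sim Q}a_P,\qquad g_Q\coloneqq\max_{P\sim R\supseteq Q}\ell_P^{-s}a_P.
\]
The functions $g_k(x)\coloneqq g_{Q_k(x)}$ increase to a function $g\lesssim M(\sup_P\ell_P^{-s}a_P\one_P)$. Hence $\|g\|_p\lesssim\|f\|_{\F^{s,p,q}}$. Directly from the definitions,
\begin{gather}
\|S_k-S_{k-1}\|_{k,Q^*}\lesssim\max_{P\sim Q}a_P\le\ell_Q^sg_Q,\qquad m_Q\le m_{\widehat Q}+C\ell_Q^sg_Q,\label{eq:step}\\
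|f-S_k|\lesssim\sum_{j>k}2^{-js}g_j\quad\text{a.e.}\label{eq:tail}
\end{gather}
As $S_k$ is the projection of $f$ onto the span of the translates of a compactly supported scaling function at scale $2^{-k-1}$, there is a fixed dilate $Q^{**}\supseteq Q^*$ with
\begin{equation}\label{eq:local}
m_Q\lesssim\fint_{Q^{**}}|f|.
\end{equation}

\section{First properties of the capacity}

\subsection{A dyadic model}

We pass to dyadic potentials in the spirit of Hedberg and Wolff, see \cite[Sec.~4.5]{AH}. Let $\mu_R\coloneqq\ell_R^{d-\sigma r}$. A non-negative sequence $(\nu_R)_{R\subseteq Q}$ is \emph{admissible} for $Q\in\Delta$ if $\sum_R\nu_R\one_R\ge1$ on $D\cap Q$. Its \emph{energy} is $\sum_R\nu_R^r\mu_R$. Let $\cC(Q)$ be the infimum of these energies, and put
\[
c_Q\coloneqq\cC(Q)/\mu_Q\in[0,1],\qquad\Delta^\gamma\coloneqq\{Q\in\Delta:c_Q\ge\gamma\}.
\]
Given $\eps_Q>0$, a nearly optimal $\nu$ yields a function $e_Q\coloneqq\sup_R(\ell_Q/\ell_R)^\sigma\nu_R\one_R$ with
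\begin{equation}\label{eq:eQ}
\|e_Q\|_r^r\le(c_Q+\eps_Q)|Q|,\qquad\sum_{y\in R\subseteq Q}\ell_R^\sigma\inf_Re_Q\ge\ell_Q^\sigma\quad(y\in D\cap Q).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $L\ge\Lambda$ and $\alpha,\gamma>0$. Then
\begin{equation}\label{eq:V}
V_\alpha\approx1+\sum_{Q\in\Delta}c_Q\ell_Q^{-\alpha}\one_{LQ}.
\end{equation}
There is $\gamma'>0$, independent of $\alpha$, such that
\begin{equation}\label{eq:rho}
\rho_\gamma^{-\alpha}\lesssim1+\sup_{Q\in\Delta^{\gamma'}}\ell_Q^{-\alpha}\one_{Q^*},\qquad\sum_{Q\in\Delta^\gamma}\ell_Q^{-\alpha}\one_{LQ}\lesssim\rho_{\gamma'}^{-\alpha},
\end{equation}
and such that $\rho_{\gamma'}\lesssim t$ on $\B(x,Lt)$ whenever $t\le1$ and $\capa(x,t)\ge\gamma$.
\end{lemma}

\begin{proof}
First let $Q\subseteq\B(x,t)$ with $t\approx\ell_Q$. We claim that $c_Q\lesssim\capa(x,t)$. Take $h$ as in the definition of $\capa(x,t)$. Put $h_R\coloneqq\inf_RMh$ for $R\subseteq Q$, and $h_{\widehat Q}\coloneqq0$. For $y\in D\cap Q$ summation by parts gives
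\[
1\lesssim\sum_{y\in R\subseteq Q}(\ell_R/\ell_Q)^\sigma h_R\approx\sum_{y\in R\subseteq Q}(\ell_R/\ell_Q)^\sigma(h_R-h_{\widehat R}).
\]
So a multiple of the non-negative sequence on the right is admissible. The claim follows from $\sum_R(h_R-h_{\widehat R})^r|R|\le\|Mh\|_r^r$.

Conversely, let $t\le1$ and $t/2<\sqrt d\,2^{-k}\le t$. Boundedly many $Q\in\Delta_k$ meet $\B(x,t)$, and they satisfy $x\in Q^*$. A multiple of the sum of their functions $e_Q$ competes for $\capa(x,t)$. Thus $\capa(x,t)\lesssim c_Q$ for one of them.

These two estimates give all assertions, since the cubes with $\ell_Q\gtrsim1$ contribute only a bounded amount to the sums.
\end{proof}

\subsection{Cubes of small capacity}

\begin{lemma}\label{lem:thin}
Let $n\ge1$. The following hold for all sufficiently small $\gamma>0$.
\begin{enumerate}
\item If $c_Q<\gamma$, then $\sum_R\cC(R)\le2^r\cC(Q)$, where $R$ runs through the $n$-th generation descendants of $Q$.
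\item For $h\ge0$ we have $\sum_{Q\notin\Delta^\gamma}c_Q|Q|\inf_Qh\le2\gamma^{1/2}\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q\in\Delta_k\setminus\Delta^\gamma$ and let $\nu$ be admissible for $Q$ with energy less than $\gamma\mu_Q$. Put $U\coloneqq\sum_R\nu_R\one_R$. If the strict ancestors of $R$ contribute at most $1/2$ to $U$, then the restriction of $2\nu$ is admissible for $R$. The first $n$ generations contribute at most $n(\gamma2^{nd})^{1/r}$. This proves (i).

The $j$-th generation contributes to $U$ a function of $\L^r$-norm at most $2^{-j\sigma}(\gamma|Q|)^{1/r}$. Hence $E\coloneqq Q\cap\{U\le1/2\}$ has measure at least $3|Q|/4$. The observation above applies to all $R$ that meet $E$, so
\[
\int_Ec_{Q_{k+j}(x)}\,dx\le\sum_{R\in\Delta_{k+j},\,R\cap E\ne\emptyset}\cC(R)\ell_R^{\sigma r}\le2^r\gamma\,2^{-j\sigma r}|Q|\qquad(j\ge0).
\]
By the inequalities of Cauchy--Schwarz and Chebyshev, $E_Q\coloneqq\{x\in Q:\sum_{x\in R\subseteq Q}c_R^{1/2}\le1\}$ has measure at least $|Q|/2$. Considering the largest $Q$ with $x\in E_Q$ shows that $\sum_{Q\notin\Delta^\gamma}c_Q^{1/2}\one_{E_Q}(x)\le1$. Now (ii) follows from $c_Q|Q|\inf_Qh\le2\gamma^{1/2}c_Q^{1/2}\int_{E_Q}h$.
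\end{proof}

\subsection{Cubes of large capacity}

Let $\cC'(Q)$ be the sum of $\cC(R)$ over the children $R$ of $Q$. Let $a,b\ge0$ with $a+b>0$. Putting the mass $a/(a+b)$ on $Q$ and using admissible sequences for the children shows that
\begin{equation}\label{eq:series}
(a+b)^r\cC(Q)\le a^r\mu_Q+b^r\cC'(Q).
\end{equation}
In particular $\cC(Q)\le\cC'(Q)$. If $\cC(Q)>0$, we can therefore choose a random branch $Q=R_0\supseteq R_1\supseteq\cdots$ by passing from $R_j$ to its child $R$ with probability $\cC(R)/\cC'(R_j)$. Let $\mathbb E_Q$ be the corresponding expectation. Every $R_j$ meets $D$, so the branch shrinks to a random point $y\in D\cap\cl Q$.

\begin{lemma}\label{lem:tree}
Let $\nu_R\ge0$ for $R\in\Delta$ and put $w_Q\coloneqq\mathbb E_Q\sum_{j\ge0}\nu_{R_j}$. For every $\gamma>0$,
\[
\sum_{Q\in\Delta^\gamma}w_Q^r\mu_Q\lesssim\sum_{Q\in\Delta}\nu_Q^r\mu_Q.
\]
\end{lemma}

\begin{proof}
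We may assume that $\nu$ is finitely supported, and we discard all cubes with $\cC(Q)=0$. Apply \eqref{eq:series} with $a=\nu_Q+\delta w_Q$ and $b=w_Q-\nu_Q$, where $\delta\ge0$. Since $b$ is a weighted mean of $w$ over the children, Jensen's inequality gives
\[
(1+\delta)w_Q^r\cC(Q)\le2^r(\nu_Q^r+\delta^rw_Q^r)\mu_Q+\sum_{\widehat R=Q}w_R^r\cC(R).
\]
Take $\delta=0$ for $Q\notin\Delta^\gamma$ and $\delta=\delta_0$ otherwise, where $2^{r+1}\delta_0^{r-1}=\gamma$. On summing over $Q$ the terms $w_Q^r\cC(Q)$ telescope, and we are left with $\frac12\delta_0\gamma\sum_{Q\in\Delta^\gamma}w_Q^r\mu_Q\le2^r\sum_Q\nu_Q^r\mu_Q$.
\end{proof}

\section{Hardy inequalities and the first inclusion}\label{sec:hardy}

\subsection{Comparison of the weights}

\begin{lemma}\label{lem:absorb}
Let $\zeta_Q\in[0,1]$ for $Q\in\Delta$, let $\mathcal F\subseteq\Delta$ and let $n\ge1$. Suppose that $\sum_{Q\notin\mathcal F}\zeta_Q|Q|\inf_Qh\lesssim\|h\|_1$ for $h\ge0$. Suppose also that the $n$-th generation descendants $R$ of each $Q\notin\mathcal F$ satisfy $\sum_R\zeta_R\ell_R^{d-sp}\le2^{-p}\zeta_Q\ell_Q^{d-sp}$. Then
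\[
\sum_{Q\in\Delta}\zeta_Q\ell_Q^{-sp}\int_{Q^*}|f|^p\lesssim A\coloneqq\|f\|_{\F^{s,p,q}}^p+\sum_{Q\in\mathcal F}\ell_Q^{-sp}\int_{Q^{**}}|f|^p.
\]
\end{lemma}

\begin{proof}
Let $\Sigma_k\coloneqq\sum_{Q\in\Delta_k}\zeta_Q\ell_Q^{d-sp}m_Q^p$. By \eqref{eq:local}, $\Sigma_k\lesssim2^{ksp}\|f\|_p^p$. If $R$ is an $n$-th generation descendant of $Q$, then $g_R\lesssim\inf_QMg$, and \eqref{eq:step} yields $m_R^p\le2^{p-1}m_Q^p+C\ell_Q^{sp}\inf_Q(Mg)^p$. We use this for $Q\notin\mathcal F$ and \eqref{eq:local} for $Q\in\mathcal F$:
\[
\Sigma_{k+n}\le\tfrac12\Sigma_k+C\sum_{Q\in\Delta_k\setminus\mathcal F}\zeta_Q|Q|\inf_Q(Mg)^p+C\sum_{Q\in\Delta_k\cap\mathcal F}\ell_Q^{-sp}\int_{Q^{**}}|f|^p.
\]
Hence $\sum_k\Sigma_k\lesssim A$. Next, for $Q\in\Delta_k\setminus\mathcal F$ we have $g_k\lesssim\inf_QMg$ on $Q^*$. By \eqref{eq:tail}, almost everywhere on $Q^*$,
\[
\ell_Q^{-sp}|f|^p\lesssim\ell_Q^{-sp}m_Q^p+\inf_Q(Mg)^p+\sum_{j\ge1}2^{-js}(g_{k+j}^p-g_k^p).
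\]
Multiply by $\zeta_Q$, integrate over $Q^*$ and sum. The first two terms are controlled by $A$, and so is the third because $\sum_k(g_{k+j}^p-g_k^p)\le jg^p$.
\end{proof}

Part (i) of the next result is essentially known~\cite{IV}.

\begin{proposition}\label{prop:weights}
Let $f\in\F^{s,p,q}$.
\begin{enumerate}
\item If $sp<\codim D$, then $\|\delta_D^{-s}f\|_p\lesssim\|f\|_{\F^{s,p,q}}$.
\item If $sp<\sigma r$ and $\gamma$ is sufficiently small, then $\|f\|_{\L^p(V_{sp}dx)}\lesssim\|f\|_{\F^{s,p,q}}+\|\rho_\gamma^{-s}f\|_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:absorb} with $\mathcal F=\emptyset$, with $\zeta_Q=1$ if $Q$ meets $D$ and $\zeta_Q=0$ otherwise. The second hypothesis holds for large $n$. The first one follows by applying $\sum_{R\subseteq Q}\zeta_R|R|\lesssim|Q|$ to the maximal cubes in the level sets of $h$.

(ii) Take $\zeta_Q=c_Q$, so that $\zeta_Q\ell_Q^{d-sp}=\cC(Q)\ell_Q^{\sigma r-sp}$. Choose $n$ with $2^{r-n(\sigma r-sp)}\le2^{-p}$. By Lemma~\ref{lem:thin} both hypotheses hold with $\mathcal F=\Delta^{\gamma_0}$ for small $\gamma_0$. Conclude by \eqref{eq:V} and \eqref{eq:rho}.
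\end{proof}

\subsection{Averaged traces}

For $Q\in\Delta_k$ with $\cC(Q)>0$ we define a linear functional, and then a maximal function, by
\[
\tr_Qf\coloneqq\mathbb E_Q\,S_k(y),\qquad T_{s,\gamma}f\coloneqq\sup_{Q\in\Delta^\gamma}\ell_Q^{-s}|\tr_Qf|\,\one_Q.
\]

\begin{lemma}\label{lem:trace}
For $\gamma>0$ and $f\in X_{1,D}$ we have $\|T_{\sigma,\gamma}f\|_r\lesssim\|f\|_{X_1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:local} and Fatou's lemma we may assume $f\in\C_0^\infty(\R^d\setminus D)$. Then $S_j=0$ on $D$ for large $j$. Define $g$ with $s=\sigma$ and put $\nu_R\coloneqq\ell_R^\sigma(g_R-g_{\widehat R})$, where $g_{\widehat R}\coloneqq0$ if $\ell_R=1$. By \eqref{eq:step} and summation by parts,
\[
|\tr_Qf|\lesssim\mathbb E_Q\sum_{j\ge1}\ell_{R_j}^\sigma g_{R_j}\lesssim\ell_Q^\sigma g_Q+w_Q.
\]
Thus $\|T_{\sigma,\gamma}f\|_r^r\lesssim\|g\|_r^r+\sum_{Q\in\Delta^\gamma}w_Q^r\mu_Q$. Now use Lemma~\ref{lem:tree} and $\sum_R\nu_R^r\mu_R\le\|g\|_r^r$.
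\end{proof}

The next lemma is the source of the bound $1+1/p$.

\begin{lemma}\label{lem:affine}
Let $s<1+1/p$ and $\gamma>0$. For some $\gamma'>0$ and all $f\in\F^{s,p,q}$,
\[
\|\rho_\gamma^{-s}f\|_p\lesssim\|f\|_{\F^{s,p,q}}+\|T_{s,\gamma'}f\|_p.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is real. Let $Q\in\Delta_k$. Since $s<2$, summing \eqref{eq:step} over $Q$ and its ancestors gives $|\nabla^2S_k|\lesssim\ell_Q^{s-2}g_Q$ on $Q^*$. So there is an affine function $A_Q$ with
\begin{equation}\label{eq:affine}
|S_k-A_Q|+|S_{k-1}-A_Q|\lesssim\ell_Q^sg_Q\qquad\text{on }Q^*.
\end{equation}
Let $\omega_Q\coloneqq\sup_QS_k-\inf_QS_k$ and $i_Q\coloneqq\inf_Q|S_k|$. For $k\ge1$, \eqref{eq:affine} implies
\begin{equation}\label{eq:parent}
|\omega_{\widehat Q}-2\omega_Q|\le C_1\ell_Q^sg_Q,\qquad i_{\widehat Q}\le i_Q+C_1\ell_Q^sg_Q.
\end{equation}
Put $\mathcal Z\coloneqq\{Q:i_Q\le\omega_Q\}$, $z_Q\coloneqq\ell_Q^{-s}\omega_Q$ and $Z\coloneqq\sup_{Q\in\mathcal Z}z_Q\one_Q$.

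\emph{Step 1: $\|Z\|_p\lesssim\|g\|_p$.} By monotone convergence we may restrict the supremum to $\ell_Q\ge2^{-J}$, so that $Z\in\L^p$. Fix $\tau$ with $\max\{0,s-1\}<\tau<1/p$. We show that for each $m\ge1$ there is $\eps\in(0,2^{-m})$ with
\begin{equation}\label{eq:goodlambda}
|\{Z>2^{m\tau}\lambda,\ g\le\eps\lambda\}|\le C2^{-m}|\{Z>\lambda\}|\qquad(\lambda>0),
\end{equation}
where $C$ is independent of $m$. Since $\tau p<1$, integration in $\lambda$ with $m$ large then completes the step.

Let $P$ be maximal among the cubes in $\mathcal Z$ with $z_P>\lambda$. If $P$ meets the set on the left of \eqref{eq:goodlambda}, then $g_P\le\eps\lambda$. For small $\eps$ this excludes $\ell_P=1$, since then $z_P\lesssim g_P$. By \eqref{eq:parent} it also gives $\widehat P\in\mathcal Z$. Hence $z_{\widehat P}\le\lambda$.

Each point of $P$ in that set lies in some $Q\in\mathcal Z\cap\Delta_k$ with $Q\subseteq P$, $z_Q>2^{m\tau}\lambda$ and $g_Q\le\eps\lambda$. For $Q\subseteq R\subseteq P$, \eqref{eq:parent} gives $z_R\le2^{s-1}z_{\widehat R}+C_1\eps\lambda$. If $2^{s-1}+C_1\eps\le2^\tau$, this forces $\ell_Q\le2^{-m}\ell_P$. By \eqref{eq:step} and \eqref{eq:affine} we have $|S_k-A_P|\lesssim\eps\omega_P$ on $Q$, and $\omega_P\approx\ell_P|\nabla A_P|$. As $\sup_Q|S_k|\le2\omega_Q$, it follows that
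\[
\sup_Q|A_P|\lesssim\ell_Q|\nabla A_P|+\eps\omega_P\lesssim2^{-m}\ell_P|\nabla A_P|.
\]
So all these cubes $Q$ lie in one slab of width $C2^{-m}\ell_P$. Summing over $P$ proves \eqref{eq:goodlambda}.

\emph{Step 2: Conclusion.} Take $\gamma'$ from \eqref{eq:rho} and let $Q\in\Delta^{\gamma'}\cap\Delta_k$. The intermediate value theorem gives $i_Q\le|\tr_Qf|$. Distinguishing whether or not $Q\in\mathcal Z$, we find $\ell_Q^{-s}\sup_Q|S_k|\le2\inf_Q(Z+T_{s,\gamma'}f)$. By \eqref{eq:affine}, $\sup_{Q^*}|S_k|\lesssim\sup_Q|S_k|+\ell_Q^sg_Q$. Together with \eqref{eq:tail} this yields
\[
\ell_Q^{-s}|f|\lesssim M(g+Z+T_{s,\gamma'}f)\qquad\text{a.e.\ on }Q^*.
\]
The claim follows from \eqref{eq:rho} and Step~1.
\end{proof}

Combining the last two lemmas gives the following inequality, which for $X_1=\W^{\sigma,r}$ is due to \cite{CXYYZ,CFXYYZ}.

\begin{corollary}\label{cor:hardy}
If $\sigma<1+1/r$ and $\gamma>0$, then $\|\rho_\gamma^{-\sigma}f\|_r\lesssim\|f\|_{X_1}$ for $f\in X_{1,D}$.
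\end{corollary}

\subsection{The first inclusion}

\begin{proposition}\label{prop:first}
Under the assumptions of Theorem~\ref{thm:main} for $O=\R^d$, we have $Y\subseteq\F^{s,p,q}\cap\L^p(V_{sp}dx)$ continuously.
\end{proposition}

\begin{proof}
Let $\gamma>0$. Cubes in $\Delta^\gamma$ meet $D$, so \eqref{eq:local} gives $T_{s_0,\gamma}f\lesssim M(\delta_D^{-s_0}f)$. Hence $\|T_{s_0,\gamma}f\|_{p_0}\lesssim\|f\|_{X_0}$, where for $s_0>0$ we use Proposition~\ref{prop:weights}(i).

Let $x\mapsto Q(x)\in\Delta^\gamma$ be any measurable selection with $x\in Q(x)$, defined on the union of these cubes. By the preceding bound and Lemma~\ref{lem:trace}, we can apply (I2) with $w(x)=1/\ell_{Q(x)}$ to the linear map $f\mapsto\tr_{Q(\cdot)}f$. The bounds do not depend on the selection, so $\|T_{s,\gamma}f\|_p\lesssim\|f\|_Y$.

Finally, $sp$ is a proper convex combination of $s_0p_0$ and $\sigma r$, so $sp<\sigma r$. We conclude by (I1), Lemma~\ref{lem:affine} and Proposition~\ref{prop:weights}(ii).
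\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Road map}

Most of the work goes into the converse inclusion on $\R^d$.

\begin{proposition}\label{prop:second}
If $s_0p_0<s_1p_1$, then $\F^{s,p,q}\cap\L^p(V_{sp}dx)\subseteq Y\cap\F_D^{s,p,q}$ continuously.
\end{proposition}

We shall use functions $\chi_k$ that equal $1$ near $D$, and the identity
\begin{equation}\label{eq:abel}
(1-\chi_J)S_J=\sum_{k\le J}(1-\chi_k)(S_k-S_{k-1})+\sum_{k<J}(\chi_k-\chi_{k+1})S_k.
\end{equation}
Each summand vanishes near $D$. The difficulty is that cut-offs of different generations may vary in the same places, so that their costs pile up. We therefore choose all of them at once, depending on $f$. The size of $S_j$ is regarded as a demand arising in generation $j$. Lemma~\ref{lem:supply} produces one supply that exceeds all demands along $D$. Lemma~\ref{lem:queue} distributes it, and Proposition~\ref{prop:cutoff} turns this distribution into smooth functions.

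\subsection{The supply}

Fix a small $\gamma>0$, to be specified in the next proof. Cubes in $\Delta^\gamma$ are called \emph{fat} and the others \emph{thin}.

\begin{lemma}\label{lem:supply}
Let $h\ge0$ be a function, let $b_Q\ge0$ and let $\vartheta\in(0,1)$. Suppose that
\begin{equation}\label{eq:demand}
\|h\|_r\lesssim1,\qquad\sum_Qc_Qb_Q^r|Q|\lesssim1,\qquad\ell_Q^\sigma b_Q\le\vartheta\,\ell_{\widehat Q}^\sigma b_{\widehat Q}+\ell_Q^\sigma\inf_Qh\quad(\ell_Q<1).
\end{equation}
Put $\bar b_Q\coloneqq b_Q+\inf_Qh$. There are $\beta_Q\ge0$ such that $\|\sum_Q\beta_Q^a\one_Q\|_{r/a}\lesssim1$ for each $a\in(0,r)$, and
\begin{equation}\label{eq:supply}
\sum_{y\in R\subseteq Q}\ell_R^\sigma\bar b_R\le\sum_{y\in R\subseteq Q}\ell_R^\sigma\beta_R\qquad(Q\text{ thin},\ y\in D\cap Q).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eps_Q>0$ with $\sum_Q\eps_Q\le\gamma^{1/2}$ and $\sum_Q\eps_Qb_Q^r|Q|\le1$, and take $e_Q$ from \eqref{eq:eQ}. For $G\ge0$ let
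\[
\langle G\rangle_Q\coloneqq\max_{Q\subseteq R\in\Delta}\fint_RG,\qquad\mathcal AG\coloneqq\sup_{Q\text{ thin}}\langle G\rangle_Q\,e_Q.
\]
Lemma~\ref{lem:thin}(ii) gives $\|\mathcal AG\|_r^r\le3\gamma^{1/2}\|MG\|_r^r$. Put $K\coloneqq(1-2^{-\sigma/2})^{-1}$ and fix $\gamma$ so small that $2K\mathcal A$ has norm at most $1/2$ on $\L^r$. As in Rubio de Francia's algorithm, set
\[
G\coloneqq\sum_{n\ge0}(2K\mathcal A)^n\Big(h+\sup_{Q\text{ thin}}b_Qe_Q\Big).
\]
Then $\|G\|_r\lesssim1$. Since $\mathcal A$ is countably subadditive, $2K\mathcal AG\le G$.

Let $\beta_R\coloneqq\langle G\rangle_R$ if $\ell_R<1$ and $\langle G\rangle_R>2^{\sigma/2}\langle G\rangle_{\widehat R}$, and let $\beta_R\coloneqq0$ otherwise. Along a branch the non-zero $\beta_R$ grow geometrically. Hence $\sum_R\beta_R^a\one_R\lesssim(MG)^a$, which is the norm bound.

Now let $Q\in\Delta_j$ be thin and $y\in D\cap Q$. Write $G_k\coloneqq\langle G\rangle_{Q_k(y)}$, $\beta_k\coloneqq\beta_{Q_k(y)}$ and
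\[
T\coloneqq\sum_{k\ge j}2^{-k\sigma}G_k,\qquad\Sigma\coloneqq\sum_{k>j}2^{-k\sigma}\beta_k.
\]
Iterating $G_k\le2^{\sigma/2}G_{k-1}+\beta_k$ gives $T\le K(2^{-j\sigma}G_j+\Sigma)$. On the other hand $G\ge2KG_je_Q$, so $T\ge2K2^{-j\sigma}G_j$ by \eqref{eq:eQ}. It follows that $2^{-j\sigma}G_j\le\Sigma$, and hence $T\le2K\Sigma$.

Likewise $G\ge b_Qe_Q$ gives $2^{-j\sigma}b_Q\le T$. Since also $h\le G$, the recursion in \eqref{eq:demand} bounds the left-hand side of \eqref{eq:supply} by $3T/(1-\vartheta)$. So a constant multiple of $\beta$ has the required properties.
\end{proof}

\subsection{Distributing the supply}

In the next lemma $\lambda_{j,k}$ is the fraction of the demand $\delta_j$ that is served from the supply $\nu_k$. The proof is the busy period argument familiar from queueing theory.

\begin{lemma}\label{lem:queue}
Let $\eps>0$ and $C_\eps\coloneqq2+\sum_{n\ge0}2^{-\eps n}$. Let $(\delta_j)_{j\ge0}$ and $(\nu_k)_{k\ge0}$ be non-negative, with $\delta_j=0$ for $j>J$. There are numbers $\lambda_{j,k}\ge0$, $j\le k$, depending only on $\eps$ and $(\delta_i,\nu_i)_{i\le k}$, with the following properties.
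\begin{enumerate}
\item $\sum_k\lambda_{j,k}\le1$ and $\sum_j\lambda_{j,k}\delta_j\le\nu_k$. If $\delta_j=0$, then $\lambda_{j,j}=1$.
\item $\lambda_{j,k}=0$ unless $\delta_j\le2^{\eps(k-j)}\nu_k$.
\item Suppose that $\sum_{k\ge j}\nu_k\ge C_\eps\sum_{k\ge j}\delta_k$ whenever $\delta_j>0$. Then there is $K\ge J$ such that $\sum_{k\le K}\lambda_{j,k}=1$ for all $j\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0,1,\dots$ and then for $j=0,\dots,k$, take $\lambda_{j,k}$ as large as (ii) and the inequalities in (i) permit. Only (iii) needs proof. Call $k$ \emph{clear} if $\sum_{l\le k}\lambda_{i,l}=1$ for all $i\le k$.

If the conclusion of (iii) fails, there is a least $j$ such that no $k\ge j$ is clear. Then $j=0$ or $j-1$ is clear, and therefore $\delta_j>0$. After each step $k\ge j$ some demand with index $i\in[j,k]$ is still incomplete. Either $\nu_k<2^{-\eps(k-i)}\delta_i$, or the supply has been exhausted, that is, $\nu_k=\sum_{l=j}^k\lambda_{l,k}\delta_l$. Summing over $k$ gives $\sum_{k\ge j}\nu_k\le(C_\eps-1)\sum_{k\ge j}\delta_k$, a contradiction.
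\end{proof}

\subsection{Smooth cut-offs}

\begin{proposition}\label{prop:cutoff}
Assume $s_0p_0<\sigma r$ and \eqref{eq:demand}. Let $J\ge0$ and let $\Gamma\subseteq\R^d$ be compact. There are smooth functions $\chi_0,\dots,\chi_J$, equal to $1$ near $D\cap\Gamma$, with the following property.

Let $(\tilde X,\tilde s,\tilde p)$ be $(X_0,s_0,p_0)$, $(X_1,s_1,p_1)$ or $(\L^p,0,p)$. Given finitely many $u_{j,n}\in\C_0^N(\R^d)$ with $j\le J$, put $\xi_Q\coloneqq2^{j\tilde s}\sum_n\|u_{j,n}\|_{j,5Q}$ for $Q\in\Delta_j$. If
\begin{equation}\label{eq:xi}
\xi_Q\lesssim\bar b_Q^{\,r/\tilde p}\quad\text{for thin }Q,\qquad\Big\|\sum_{Q\text{ fat}}\xi_Q\one_Q\Big\|_{\tilde p}\lesssim1,
\end{equation}
then $\sum_n\|\sum_j\chi_ju_{j,n}\|_{\tilde X}^{\tilde p}\lesssim1$, uniformly in $J$ and $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} Fix $\eps>0$ with $s_0p_0<(\sigma-\eps)r$ and take $\beta$ from Lemma~\ref{lem:supply}. Call $Q,R\in\Delta_k$ \emph{adjacent} if $Q\subseteq3R$. Call $R$ \emph{good} if $\ell_R\ge2^{-J}$ and all cubes adjacent to $R$ are thin. With $Q$ running through the cubes adjacent to $R$, put
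\[
\nu(R)\coloneqq C_\eps\ell_R^\sigma\max_Q\beta_Q,\qquad
\delta(R)\coloneqq\begin{cases}\ell_R^\sigma\min_Q\bar b_Q&\text{if $R$ is good},\\0&\text{otherwise}.\end{cases}
\]
For $\pi=(R_0,\dots,R_k)\in\Pi_k\coloneqq\Delta_0\times\dots\times\Delta_k$, let $\lambda_{j,k}(\pi)$ be given by Lemma~\ref{lem:queue} with $\delta_i=\delta(R_i)$ and $\nu_i=\nu(R_i)$. Let $\phi_\pi\coloneqq\phi_{R_0}\cdots\phi_{R_k}$. For $K\ge J$ to be chosen, define
\[
\chi_{j,k}\coloneqq\sum_{\pi\in\Pi_k}\lambda_{j,k}(\pi)\phi_\pi,\qquad
\chi_j\coloneqq\sum_{k=j}^K\chi_{j,k}=\sum_{\pi\in\Pi_K}\phi_\pi\sum_{k=j}^K\lambda_{j,k}(\pi).
\]
The last identity holds because $\lambda_{j,k}$ depends only on $R_0,\dots,R_k$.

\emph{Step 2: Behavior near $D$.} Let $y\in D$ and consider the infinite sequences $(R_k)_k$ with $R_k$ adjacent to $Q_k(y)$ for all $k$. If $\delta(R_j)>0$, then $Q_j(y)$ is thin. By \eqref{eq:supply}, Lemma~\ref{lem:queue}(iii) applies to each such sequence. These sequences are the branches of a finitely branching tree, so by K\"onig's lemma one number $K(y)$ works for all of them. If $R\in\Delta_k$ is not adjacent to $Q_k(y)$, then $\phi_R$ vanishes near $y$. Thus there is a neighborhood of $y$ on which all $\chi_j$ equal $1$, for every $K\ge K(y)$. We fix $K$ by compactness of $D\cap\Gamma$.

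\emph{Step 3: Estimates.} Write $\sum_j\chi_ju_{j,n}=\sum_{k\le K}z_{k,n}$ with $z_{k,n}\coloneqq\sum_{j\le k}\chi_{j,k}u_{j,n}$. By submultiplicativity,
\[
\sum_{\pi\in\Pi_k}|\phi_\pi|_k\le\prod_{i\le k}\sum_{R\in\Delta_i}|\phi_R|_k\le\prod_{i\le k}(1+C2^{i-k})\lesssim1.
\]
Consequently
\begin{equation}\label{eq:z}
\sum_n|z_{k,n}|_k(x)\lesssim\max_\pi\sum_{j\le\min\{k,J\}}\lambda_{j,k}(\pi)\sum_n|u_{j,n}|_j(x),
\end{equation}
where the maximum is over the $\pi\in\Pi_k$ with $x\in3R_i$ for all $i$. For such $\pi$ the inner sum is at most $2^{-j\tilde s}\xi_Q$ for every $Q$ adjacent to $R_j$, because $3R_j\subseteq5Q$.

If $R_j$ is not good, we can take $Q$ fat, and $\lambda_{j,k}=0$ unless $j=k$. If $R_j$ is good, the inner sum is $\lesssim2^{-j\tilde s}(2^{j\sigma}\delta(R_j))^a$, where $a\coloneqq r/\tilde p$. We claim that
\[
\sum_{j\le k}\lambda_{j,k}(\pi)\,2^{-j\tilde s}(2^{j\sigma}\delta(R_j))^a\lesssim2^{-k\tilde s}(2^{k\sigma}\nu(R_k))^a.
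\]
For $\tilde X=X_1$ we have $a=1$ and $\tilde s=\sigma$, and this is Lemma~\ref{lem:queue}(i). In the other two cases $\tilde s<(\sigma-\eps)a$. By Lemma~\ref{lem:queue}(ii) the non-zero terms satisfy $2^{j\sigma}\delta(R_j)\le2^{-(\sigma-\eps)(k-j)}2^{k\sigma}\nu(R_k)$, and we sum a geometric series.

For $P\in\Delta_k$ we now obtain from \eqref{eq:z} that
\[
2^{k\tilde s}\sum_n\|z_{k,n}\|_{k,P}\lesssim\sum_{Q\in\Delta_k,\ Q\subseteq5P}\big(\beta_Q^a+\xi_Q\one_{\{Q\text{ fat}\}}\big).
\]
Apply \eqref{eq:atoms} for each $n$ and use that $\sum_n\|H_n\|_{\tilde p}^{\tilde p}\le\|\sum_nH_n\|_{\tilde p}^{\tilde p}$ for non-negative $H_n$. The result follows from \eqref{eq:dilate}, Lemma~\ref{lem:supply} and \eqref{eq:xi}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:second}}

Let $f$ have norm at most $1$ in $\F^{s,p,q}\cap\L^p(V_{sp}dx)$. Multiplication by $\eta(\cdot/R)$, where $\eta\in\C_0^\infty$ and $R\ge1$, is uniformly bounded on this space. By (I4) and the reflexivity of $\F_D^{s,p,q}$ we may therefore assume that $f$ has compact support. Let $\Gamma$ be a compact set containing the supports of all $f_P$.

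\emph{Step 1: Factorization.} Let $\cN$ consist of all $P\in\Delta$ such that $P^*$ meets $Q^*$ for some fat $Q$ with $\ell_Q\in\{\ell_P,\ell_P/2\}$. By \eqref{eq:local} and \eqref{eq:rho}, for $\varphi\ge0$,
\[
\sum_{P\in\cN}\ell_P^{-s}m_P\int_P\varphi\lesssim\int|f|\,M\varphi\sum_{P\in\cN}\ell_P^{-s}\one_{P^{**}}\lesssim\|\rho_{\gamma'}^{-s}f\|_p\|\varphi\|_{p'}.
\]
Hence
\begin{equation}\label{eq:fat}
\|(m_P)_{P\in\cN}\|_{s,p,1}\lesssim1.
\end{equation}
Put $\tilde a_P\coloneqq\|S_k\|_{k,3P}$ for $P\in\Delta_k$, so that $a_P+\tilde a_P\le m_P$. We use Lemma~\ref{lem:factor} three times to define integers $n_P$ and $\tilde n_P$.
\begin{itemize}
\item For $P\in\cN$, both come from the sequence in \eqref{eq:fat} with third indices $(1,1)$.
\item For $P\notin\cN$, $\tilde n_P$ comes from $\tilde a$ with third indices $(p_0,p_1)$.
\item For $P\notin\cN$, $n_P$ comes from $a$ with third indices $(q_0,q_1)$ in the complex case and $(p_0,p_1)$ in the real case.
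\end{itemize}
Then the functions
\[
H_i\coloneqq\sum_{P\in\cN}2^{n_P(i-\theta)}\ell_P^{-s_i}m_P\one_P+\sup_{P\notin\cN}2^{n_P(i-\theta)}\ell_P^{-s_i}a_P\one_P
\]
satisfy $\|H_i\|_{p_i}\lesssim1$ for $i=0,1$.

\emph{Step 2: The cut-offs.} With a large constant $C$ define
\[
b_Q\coloneqq(\ell_Q^{-s}m_Q)^{p/r},\qquad h\coloneqq Cg^{p/r}+(MH_0)^{p_0/r}+(MH_1)^{p_1/r}.
\]
The first condition in \eqref{eq:demand} is clear, and the second follows from \eqref{eq:local} and \eqref{eq:V}. For the third, note that $\ell_Q^\sigma b_Q=\ell_Q^{e}m_Q^{p/r}$ with $e\coloneqq\sigma-sp/r>0$. By \eqref{eq:step},
\[
m_Q^{p/r}\le2^{e/2}m_{\widehat Q}^{p/r}+C(\ell_Q^sg_Q)^{p/r},
\]
so the condition holds with $\vartheta=2^{-e/2}$. Given $J$, take $\chi_0,\dots,\chi_J$ from Proposition~\ref{prop:cutoff}.

Apply that proposition with $\tilde X=\L^p$ to the single function $2^{Js}S_J$ in generation $J$. Its hypotheses hold by the definition of $b_Q$ and by \eqref{eq:fat}. We get $\|\chi_JS_J\|_p\lesssim2^{-Js}$. Thus $f^J\coloneqq(1-\chi_J)S_J$ tends to $f$ in $\L^p$.

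It now suffices to bound $f^J$ in $Y$ uniformly in $J$. Indeed, then $f\in Y$ by (I4). Moreover $f^J\in\C_0^N(\R^d\setminus D)\subseteq\F^{s,p,q}_D$ by mollification, so $f\in\F_D^{s,p,q}$ by (I1) and weak compactness.

\emph{Step 3: Decomposition.} For $n\in\mathbb Z$ let
\[
v_{k,n}\coloneqq\sum_{P\in\Delta_k,\,n_P=n}f_P\quad(0\le k\le J),\qquad w_{k,n}\coloneqq\sum_{P\in\Delta_k,\,\tilde n_P=n}\phi_PS_k\quad(0\le k<J),
\]
and $w_{-1,n}\coloneqq w_{J,n}\coloneqq0$. By \eqref{eq:abel}, $f^J$ is the finite sum of the functions
\[
F_n\coloneqq\sum_{k\le J}(1-\chi_k)v_{k,n}+\sum_{k<J}(\chi_k-\chi_{k+1})w_{k,n}\in\C_0^N(\R^d\setminus D)\subseteq X_0\cap X_{1,D}.
\]
We rewrite them as
\begin{equation}\label{eq:Fn}
F_n=\sum_{k\le J}v_{k,n}-\sum_{k\le J}\chi_k(v_{k,n}+w_{k-1,n}-w_{k,n}).
\end{equation}

Fix $i\in\{0,1\}$. We check \eqref{eq:xi} for $\tilde X=X_i$ and $u_{k,n}\coloneqq2^{n(i-\theta)}(v_{k,n}+w_{k-1,n}-w_{k,n})$. For $Q\in\Delta_k$ only boundedly many of the pieces $f_P$, $\phi_PS_k$ and $\phi_PS_{k-1}$ have support meeting $5Q$. Each $f_P$, and each piece with $P\in\cN$, contributes $\lesssim\inf_QMH_i$ to $\xi_Q$. Each remaining piece has $3P\subseteq Q^*$, so $\tilde a_P\lesssim m_Q$ by \eqref{eq:step}. By the last assertion of Lemma~\ref{lem:factor} it contributes $\lesssim(\ell_Q^{-s}m_Q)^{p/p_i}$. Altogether $\xi_Q\lesssim\bar b_Q^{\,r/p_i}$. If $Q$ is fat, all these $P$ belong to $\cN$. So the second condition in \eqref{eq:xi} follows from \eqref{eq:dilate} and $\|H_i\|_{p_i}\lesssim1$.

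\emph{Step 4: Complex method.} The function $\Phi(z)\coloneqq e^{(z-\theta)^2}\sum_n2^{n(z-\theta)}F_n$ is admissible for the couple $(X_0,X_{1,D})$, and $\Phi(\theta)=f^J$. Let $\operatorname{Re}z=i$. The contribution of the first sum in \eqref{eq:Fn} is bounded in $X_i$ by \eqref{eq:wavelet} and Step~1. For the second sum apply Proposition~\ref{prop:cutoff} with one function in each generation $k$, namely $\sum_n2^{n(z-i)}u_{k,n}$. Hence $\|f^J\|_Y\lesssim1$.

\emph{Step 5: Real method.} By (I3) we need $\sum_n\|2^{n(i-\theta)}F_n\|_{X_i}^{p_i}\lesssim1$. For the second sum in \eqref{eq:Fn} this is Proposition~\ref{prop:cutoff}. For the pieces of the first sum with $P\in\cN$ it follows from \eqref{eq:wavelet} and $\|H_i\|_{p_i}\lesssim1$. With $\alpha_P\coloneqq\ell_P^{-s}a_P$ it remains to show
\[
\sum_n\Big\|\Big(\sum_{P\notin\cN,\,n_P=n}\alpha_P^{pq_i/p_i}\one_P\Big)^{1/q_i}\Big\|_{p_i}^{p_i}\lesssim\sum_P\alpha_P^p|P|.
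\]
This is obvious if $q_i=p_i$. Otherwise $s_0\ne s_1$. For $\alpha_P\neq0$ we have $2^{n_P}\approx\ell_P^{s_1-s_0}\alpha_P^{p/p_1-p/p_0}$. So for fixed $n$, $l$ and $x$, only boundedly many of these cubes contain $x$ and satisfy $2^l\le\alpha_P<2^{l+1}$. Each inner sum is therefore controlled by the supremum of its terms, and the estimate follows. \qed

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:first}, \ref{prop:second} and \ref{prop:weights}(ii) there is $\gamma_0>0$ with
\begin{equation}\label{eq:whole}
Y=\F^{s,p,q}\cap\L^p(V_{sp}dx)=\F^{s,p,q}\cap\L^p(\rho_{\gamma_0}^{-sp}dx).
\end{equation}
Let $\Ext$ be the extension operator of Proposition~\ref{prop:ext}. It maps $X_0(O)$ boundedly into $X_0$. This follows from part (i) of that proposition if $s_0=0$, and from part (ii) and Proposition~\ref{prop:weights}(i) otherwise.

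For $F\in\C_0^\infty(\R^d\setminus D)$, part (ii) gives $\|\Ext(F|_O)\|_{X_1}\lesssim\|F\|_{X_1}$, where we use Corollary~\ref{cor:hardy} if $O$ is not $d$-regular. This extension has compact support, and it vanishes near $D\subseteq\cl O$ by part (i). By mollification it lies in $X_{1,D}$. By density, $\Ext$ maps $X_{1,D}(O)$ boundedly into $X_{1,D}$.

The retraction principle \cite[Sec.~1.2.4]{T78} now identifies the left-hand side of \eqref{a}, respectively \eqref{b}, with $Y|_O$. By \eqref{eq:whole}, for every $\gamma>0$,
\[
Y|_O\subseteq\F^{s,p,q}(O)\cap\L^p(O,V_{sp}dx)\subseteq\F^{s,p,q}(O)\cap\L^p(O,\rho_\gamma^{-sp}dx).
\]
Let $\gamma$ be small and let $f$ belong to the last space. Then $\Ext f\in\F^{s,p,q}$ by Proposition~\ref{prop:ext}(ii). Cubes of positive capacity meet $\cl O$. So \eqref{eq:rho} and Proposition~\ref{prop:ext}(i) give, for some $\gamma_1>0$ and $L$,
\[
\int|\Ext f|^p\rho_{\gamma_0}^{-sp}\lesssim\int_O|f|^p+\sum_{Q\in\Delta^{\gamma_1}}\ell_Q^{-sp}\int_{O\cap LQ}|f|^p\lesssim\int_O|f|^p\rho_\gamma^{-sp}.
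\]
Hence $\Ext f\in Y$, and the three spaces coincide with equivalent norms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Extension by zero and restriction make $(\L^p(O),\W_0^{1,p}(O))$ a retract of $(\L^p(\R^d),\W_D^{1,p}(\R^d))$. Apply Theorem~\ref{thm:main} on $\R^d$.
\end{proof}

\section{Regular Dirichlet parts and sharpness}\label{sec:sharp}

\begin{lemma}\label{lem:frostman}
Suppose that $\sigma r>d$, or that $D$ is $(d-1)$-regular and $\sigma r>1$. Then $\capa(x,t)\gtrsim1$ whenever $2\dist(x,D)\le t\le1$. Consequently $V_\alpha\approx\delta_D^{-\alpha}$, and $\rho_\gamma\approx\delta_D$ for small $\gamma$. Moreover, \eqref{eq:T} is equivalent to condition \textup{(i)} of Theorem~\ref{thm:regular}.
\end{lemma}

\begin{proof}
There is a probability measure $\mu$ on $D\cap\B(x,t)$ and $\lambda<\sigma r$ with $\mu(\B(z,2^{-n}t))\lesssim2^{-n(d-\lambda)}$ for all $z$ and $n\ge0$. Indeed, take a Dirac mass and $\lambda=d$ in the first case, and normalized Hausdorff measure and $\lambda=1$ in the second. If $h$ competes for $\capa(x,t)$, then by Jensen's inequality and Fubini's theorem,
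\[
1\le\sum_n2^{-n\sigma}\Big(\int\fint_{\B(y,2^{-n}t)}h^r\,d\mu(y)\Big)^{1/r}\lesssim\sum_n2^{-n(\sigma-\lambda/r)}t^{-d/r}\|h\|_r.
\]
The consequences follow because $\capa(x,t)$ is bounded and vanishes for $t\le\dist(x,D)$.
\end{proof}

The next argument adapts the idea of deriving measure density from a Sobolev embedding~\cite{HKT}.

\begin{proposition}\label{prop:necessary}
Let $O$ be open, let $D\subseteq\cl O$ be closed and let $\theta p>d$. If $[\L^p(O),\W_D^{1,p}(O)]_\theta\subseteq\H^{\theta,p}(O)$ or $(\L^p(O),\W_D^{1,p}(O))_{\theta,p}\subseteq\W^{\theta,p}(O)$, then condition \textup{(i)} of Theorem~\ref{thm:regular} holds. Equivalently, \eqref{eq:T} holds with $(s_1,p_1)=(1,p)$.
\end{proposition}

\begin{proof}
The assumed inclusion is continuous by the closed graph theorem. Let $x\in O$ and $0<t\le\delta_D(x)$. Put $R\coloneqq\min\{1,\dist(x,\cl O\setminus\B(x,t))\}$. Then $t\le R\le\delta_D(x)$ and $O\cap\B(x,R)=O\cap\B(x,t)$. Let $\eta\in\C_0^\infty(\B(0,1/2))$ with $\eta(0)=1$, and let $f\coloneqq\eta((\cdot-x)/R)|_O$.

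Every continuous extension of $f$ equals $1$ at $x$. If $R<1$, it also vanishes at a point of $\cl O$ at distance $R$ from $x$. The embedding into $\C^{\theta-d/p}(\R^d)$ and the interpolation inequality yield
\[
R^{d/p-\theta}\lesssim\|f\|_{\L^p(O)}^{1-\theta}\|f\|_{\W_D^{1,p}(O)}^\theta\lesssim|O\cap\B(x,t)|^{(1-\theta)/p}R^{\theta(d/p-1)}.
\]
Thus $|O\cap\B(x,t)|\gtrsim R^d\ge t^d$. The last assertion is part of Lemma~\ref{lem:frostman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may replace $D$ by its closure, which is again $(d-1)$-regular. Proposition~\ref{prop:necessary} shows that (ii) implies (i).

Assume (i). By Lemma~\ref{lem:frostman}, Theorem~\ref{thm:main} applies with $V_{sp}\approx\delta_D^{-sp}$. This settles the case $s=1/p$. In general the interpolation space is $Y|_O$ with $Y=\F^{s,p,q}\cap\L^p(\delta_D^{-sp}dx)$. If $s<1/p$, then $Y=\F^{s,p,q}$ by Proposition~\ref{prop:weights}(i). If $s>1/p$, then $Y\subseteq\F_D^{s,p,q}$ by Proposition~\ref{prop:second}. The converse inclusion follows from Corollary~\ref{cor:hardy} and Lemma~\ref{lem:frostman}, used with $(s,p)$ in place of $(\sigma,r)$.
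\end{proof}

\begin{example}
The condition $s<1+1/p$ in Theorem~\ref{thm:main} cannot be dropped, even for $O=\R^d$. As in \cite{CFXYYZ}, the obstruction is a function vanishing linearly on a hyperplane.

Let $s_0=0$, $p_0=p_1=p>d$ and $1+1/p\le s<s_1<1+d/p$. Put $z_n\coloneqq(3n,0,\dots,0)$. Let $D$ be a locally finite subset of $\{x_d=0\}$ that is $1/n$-dense in $\{x_d=0\}\cap\B(z_n,1)$ for each $n$. Take $\eta\in\C_0^\infty(\B(0,1))$ with $\eta=1$ on $\B(0,1/2)$, and let $f_n(x)\coloneqq x_d\,\eta(x-z_n)$.

For $y\in D$, \eqref{eq:atoms} gives $\|f_n\,\eta(2^k(\cdot-y))\|_{X_1}\lesssim2^{-k(1+d/p-s_1)}$, which tends to $0$ as $k\to\infty$. Hence $f_n\in X_{1,D}$, and $(f_n)_n$ is bounded in $Y$. But Lemma~\ref{lem:frostman} and Fatou's lemma show that
\[
\liminf_{n\to\infty}\int|f_n|^pV_{sp}\gtrsim\int_{\B(0,1/2)}|x_d|^{p-sp}\,dx=\infty.
\]
\end{example}

\appendix
\section{The extension operator}

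We modify the Whitney extension by local polynomial approximation that Rychkov~\cite{Ry} and Shvartsman~\cite{Sh} used on $d$-regular sets. Wherever $O$ has too little volume, we extend by zero.

\begin{proposition}\label{prop:ext}
Assume \eqref{eq:T}. There are $C_0,\gamma>0$ and a linear extension operator $\Ext$ from $O$ to $\R^d$, which preserves boundedness of supports, with the following properties.
\begin{enumerate}
\item If $u\in(1,\infty)$ and $\dist(x,O)\le2t$, then $\|\Ext f\|_{\L^u(\B(x,t))}\lesssim\|f\|_{\L^u(O\cap\B(x,C_0t))}$. In particular, $\Ext$ is bounded on $\L^u$.
\item If $0<s<N$, then $\|\Ext f\|_{\F^{s,p,q}}\lesssim\|f\|_{\F^{s,p,q}(O)}+\|\rho_\gamma^{-s}f\|_{\L^p(O)}$. The last term can be omitted if $O$ is $d$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
All polynomials have degree less than $N$. We use the Remez-type inequality of Brudnyi and Ganzburg, see \cite{Sh}: for fixed $c,L>0$, any ball $B$ and any measurable $E\subseteq B$ with $|E|\ge c|B|$,
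\begin{equation}\label{eq:remez}
\sup_{LB}|P|\lesssim\fint_E|P|.
\end{equation}
Call $\B(x,t)$, with $x\in O$ and $t\le1$, \emph{full} if $|O\cap\B(x,t)|\ge\kappa t^d/2$. If the ball is not full, or if equality holds, then $\capa(x,t)\ge\kappa/2$ by \eqref{eq:T}. In that case Lemma~\ref{lem:compare} gives $\rho_\gamma\lesssim t$ on any fixed dilate of the ball, provided $\gamma$ is small. If $O$ is $d$-regular, we decrease $\kappa$ so that all balls are full; then no term containing $\rho_\gamma$ arises below.

\emph{Step 1: Definition and proof of \textup{(i)}.} Let $(\zeta_W)_W$ be a Whitney partition of unity on $\R^d\setminus\cl O$. For each Whitney cube with $\ell_W\le1$ pick $x_W\in O$ with $\dist(x_W,W)\lesssim\ell_W$, and put $B_W\coloneqq\B(x_W,\ell_W)$. If $B_W$ is full, let $P_Wf$ be the orthogonal projection of $f$ onto the polynomials in $\L^2(O\cap B_W)$. For all other $W$ let $P_Wf\coloneqq0$. Define
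\[
\Ext f\coloneqq\one_Of+\sum_W\zeta_WP_Wf.
\]
By \eqref{eq:remez}, $\sup_{LB_W}|P_Wf|\lesssim\fint_{B_W}\one_O|f|$. So in the situation of (i) we have $|\Ext f|\lesssim M(\one_{O\cap\B(x,C_0t)}f)$ almost everywhere on $\B(x,t)$, and (i) follows.

\emph{Step 2: Oscillations.} Fix $1<u<\min\{p,q\}$. Put $M_uF\coloneqq(M|F|^u)^{1/u}$ and
\[
\osc(F,x,t)\coloneqq\inf_P\Big(\fint_{\B(x,t)}|F-P|^u\Big)^{1/u}.
\]
By \cite[Thm.~3.5.1]{T92}, $\F^{s,p,q}$ is characterized by the equivalent norm
\begin{equation}\label{eq:osc}
\|F\|_p+\Big\|\Big(\int_0^{t_0}t^{-sq}\osc(F,\cdot,t)^q\,\frac{dt}t\Big)^{1/q}\Big\|_p.
\end{equation}
Any $t_0>0$ can be used, since $\osc(F,\cdot,t)\lesssim M_uF$. We take $t_0$ small. Let $F\in\F^{s,p,q}$ extend $f$ and put, with a large constant $C$,
\[
\Theta(x,t)\coloneqq\osc(F,x,Ct)+M_u(\one_{O\cap\{\rho_\gamma\le Ct\}}f)(x).
\]

\emph{Step 3: If $\dist(x,O)\le2t$ and $t\le t_0$, then $\osc(\Ext f,x,t)\lesssim\Theta(x,t)$.} The Whitney cubes relevant to $B\coloneqq\B(x,t)$ satisfy $\ell_W\le C_1t\le1$. Let $Z$ consist of the points of $B$ that lie in $\partial O$ or in the support of some $\zeta_W$ with $B_W$ not full. For every polynomial $P$ we have $|\Ext P-P|\le\one_Z|P|$ on $B$.

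Almost every $z\in Z$ lies in a fixed dilate of a ball $\B(x_z,t_z)$, with $x_z\in O$ and $t_z\le C_1t$, that is not full. For $z\in\partial O$ this holds because $O$ has density zero at almost every such point. If some $\B(x_z,C_1t)$ is not full, then $\rho_\gamma\le Ct$ on $\B(x,C_0t)$, and the claim follows from (i).

Otherwise, by continuity in the radius, we can enlarge each $t_z$ within $(0,C_1t]$ until $|O\cap\B(x_z,t_z)|=\kappa t_z^d/2$. Then $\rho_\gamma\le Ct$ on these balls. Vitali's lemma selects disjoint balls $B_i$ among them, fixed dilates of which cover almost all of $Z$. By \eqref{eq:remez},
\[
\int_Z|P|^u\lesssim\sum_i\int_{O\cap B_i}|P|^u\lesssim\int_{CB}|F-P|^u+\int_{CB}\one_{O\cap\{\rho_\gamma\le Ct\}}|f|^u.
\]
Now write $\Ext f-P=\Ext(f-P)+(\Ext P-P)$, apply (i) to the first term, and minimize over $P$.

\emph{Step 4: The case $2t<\delta\coloneqq\dist(x,O)$.} The Whitney cubes relevant to $\B(x,t)$ have size comparable to $\delta$. If $\delta>t_0$, then $|\nabla^N\Ext f|\lesssim MF(x)$ on this ball, so $\osc(\Ext f,x,t)\lesssim t^NMF(x)$.

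If $\delta\le t_0$, then on this ball and for every polynomial $P$,
\[
|\nabla^N\Ext f|\lesssim\delta^{-N}\max_W\sup_{B_W}|P_Wf-P|.
\]
If all these $B_W$ are full, we use $P_Wf-P=P_W(f-P)$. If one is not, then $\rho_\gamma\le C\delta$ on all of them and we take $P=0$. In both cases $\osc(\Ext f,x,t)\lesssim(t/\delta)^N\Theta(x,\delta)$.

\emph{Step 5: Proof of \textup{(ii)}.} Since $s<N$ and $\Theta(x,\delta)\lesssim\Theta(x,t)$ for $\delta\le t\le2\delta$, Steps 3 and 4 give
\[
\int_0^{t_0}t^{-sq}\osc(\Ext f,x,t)^q\,\frac{dt}t\lesssim MF(x)^q+\int_0^{2t_0}t^{-sq}\Theta(x,t)^q\,\frac{dt}t.
\]
The first part of $\Theta$ is controlled by \eqref{eq:osc}. For the second part we discretize $t$, apply the Fefferman--Stein inequality, and use $\sum_k2^{ksq}\one_{\{\rho_\gamma\le C2^{-k}\}}\lesssim\rho_\gamma^{-sq}$. Taking the infimum over $F$ completes the proof.
\end{proof}

\end{document}
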